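\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Finite time blow-down of singular solutions of the fast diffusion equation and the Yamabe flow on cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$, $0<m<\frac{n-2}{n}$, and let $u$ be a positive solution of $u_t=\Delta u^m$ in a punctured ball whose initial value equals $A|x|^{-2/(1-m)}$ near the origin, up to an error of sufficiently high order. This singularity lasts for a finite time $T$. We construct a self-similar solution of the second kind, depending only on $n$ and $m$, which describes how it disappears. If $m\ge m_0=\frac{\sqrt{2n}-2}{\sqrt{2n}-1}$, we prove that every such $u$, with no symmetry or boundary condition, converges to it after rescaling, before, at and after time $T$. If $m<m_0$, we prove this under a one-sided condition and show that it fails in general. We also obtain sharp bounds, valid for all solutions, on $u(\cdot,T)$ and on $\|u(\cdot,t)\|_\infty$ as $t\searrow T$. For the Yamabe flow it follows that when $n\ge18$ a cylindrical end of constant positive scalar curvature on a manifold that does not collapse always closes up to a universal cone through a type I singularity. When $3\le n\le17$ type II singularities also occur.

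\medskip\noindent\textbf{Keywords.} fast diffusion equation, singular solution, blow-down, anomalous exponent, Yamabe flow

\noindent\textbf{Mathematics Subject Classification.} Primary 35K67, 35B40; Secondary 35C06, 35C07, 53E99
\end{abstract}

\section{Introduction}

We study the disappearance of point singularities of solutions of the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m,\qquad 0<m<\frac{n-2}{n},\quad n\ge3.
\end{equation}
When $m=\frac{n-2}{n+2}$, \eqref{fde} says that the metric $g=\frac{n-1}{m}u^{4/(n+2)}dx^2$ evolves by the Yamabe flow $\partial_tg=-Rg$, and a singular point of $u$ represents an end of the manifold.

The fate of a singularity $|x|^{-\alpha}$ depends on the position of $\alpha$ relative to $\mu=\frac{2}{1-m}$. If $\alpha<\mu$, the solution is bounded at once \cite{V}, \cite{BV}. If $\alpha>\mu$, the singularity is permanent. This case was studied by J.L.~V\'azquez and M.~Winkler \cite{VW} for one singular point, by K.M.~Hui and S.~Kim \cite{HK} for finitely many, and by J.~Takahashi and H.~Yamamoto \cite{TY} in connection with the Yamabe flow. Only for $\alpha=\mu$ does the singularity have a finite positive life span. The model is the explicit solution
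\[
U(x,t)=\left(\frac{2m(n-\mu)(T-t)}{|x|^2}\right)^{\frac1{1-m}},\qquad T=\frac{A^{1-m}}{2m(n-\mu)},
\]
with initial value $A|x|^{-\mu}$. This is the delayed regularity, or blow-down, of \cite{V}. Since $U$ vanishes identically at time $T$, it does not describe the passage through $T$ of a solution that stays positive.

For the Yamabe flow such a singularity is a cylindrical end. P.~Daskalopoulos and N.~Sesum \cite{DS} found flows that outlive their cylindrical end. P.~Daskalopoulos, J.~King and N.~Sesum \cite{DKS}, following formal work of J.~King \cite{K}, constructed a family of singular shrinking solitons and matching expanders. They proved convergence to these for conformally flat data which differ from one of the solitons by an integrable function and share its second order term on the end. B.~Choi and P.~Daskalopoulos \cite{CD}, and the same authors with J.~King \cite{CDK}, obtained type II singularities when the second order term decays very slowly. In these results the singularity model is prescribed by the second order term of the initial value. They do not cover an end which is exactly cylindrical, where the equation itself has to select the model. To show that singularities of noncompact Yamabe flows are modelled on solitons is named in \cite{DKS} as one of the ultimate goals of the subject.

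In this paper we treat this selection problem for all exponents in \eqref{fde}. Let $\widehat B=\{0<|x|\le1\}$ and
\[
q=\frac{m}{1-m},\quad a=2(n-\mu),\quad \lambda=\sqrt a,\quad b=\frac a2-2q,\quad c_0=\frac{2\lambda+b}{a},\quad m_0=\frac{\sqrt{2n}-2}{\sqrt{2n}-1}.
\]
Then $\mu=2q+2$, $0<m_0<\frac{n-2}{n}$, and
\begin{equation}\label{threshold}
m\ge m_0\iff\lambda\le q\iff c_0\le\tfrac12 .
\end{equation}
We consider initial values that satisfy
\begin{equation}\label{data}
u_0(x)=A|x|^{-\mu}\big(1+O(|x|^\sigma)\big)\quad\mbox{as }x\to0,\qquad\mbox{for some }A>0,\ \sigma>\lambda .
\end{equation}
We prove the following existence and convergence results.

\begin{thm}\label{T1}
There exists $\beta=\beta(n,m)$ with $\beta>\frac12$ and $\beta\ge c_0$ such that, for $c>\frac12$, the problem
\begin{equation}\label{wave}
\begin{cases}
\phi''+q\phi'^2-b\phi'+ae^{\phi}(1+c\phi')=a,\qquad -1/c<\phi'<0\quad\mbox{in }\R,\\
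\phi(\infty)=0,\qquad \phi(y)+y/c\to0\ \mbox{ as }y\to-\infty
\end{cases}
\end{equation}
has a solution if and only if $c\ge\beta$. The solution is unique. For $c=\beta$ one of the following holds as $y\to\infty$, and we define $N\in\{0,1,3\}$ accordingly:
\[
\begin{array}{lll}
N=0:&\beta>c_0,&\phi\sim Ce^{-\lambda'y}\ \mbox{ for some }\lambda'>\lambda;\\
N=1:&\beta=c_0,&\phi\sim Ce^{-\lambda y};\\
N=3:&\beta=c_0,&\phi\sim Cye^{-\lambda y}.
\end{array}
\]
If $m\ge m_0$, then $N=0$. If $2q<\lambda$, then $N=3$. If $m=\frac{n-2}{n+2}$, then $N=3$ for $n\le12$ and $N=0$ for $n\ge13$.
\end{thm}

From now on $\phi$ is the solution for $c=\beta$, and
\[
\gamma=\frac{2\beta-1}{(1-m)\beta}\in(0,\mu),\qquad \nu=\frac{N}{2\lambda},\qquad\kappa=\frac{\nu}{(1-m)\beta}.
\]
We define a self-similar solution $V$ of \eqref{fde} by
\[
V(x,t)^{1-m}=\frac{ma|t|}{|x|^2}\exp\phi\Big(\log\frac{|t|^\beta}{|x|}\Big)\quad\mbox{for }t<0,\qquad V(x,0)=(ma)^{\frac1{1-m}}|x|^{-\gamma}.
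\]
For $t>0$, $V$ is the solution of the Cauchy problem with initial value $V(\cdot,0)$. It is smooth, positive and bounded for each $t>0$ \cite{V}, \cite{Hs}.

\begin{thm}\label{T2}
Let $u$ be a solution of \eqref{fde} in $\widehat B$ which satisfies \eqref{data}. Then $u/U\to1$ as $x\to0$ for every $t<T$. Moreover there exists $C>0$ such that for small $|x|$ and small $\tau>0$,
\begin{equation}\label{bounds}
|x|^{\gamma}\,|\log|x||^{\kappa}\,u(x,T)\le C,\qquad \tau^{\beta\gamma}\,|\log\tau|^{\mu\nu}\,\|u(\cdot,T+\tau)\|_{L^\infty(\widehat B)}\le C .
\end{equation}
\end{thm}

\begin{thm}\label{T3}
Let $u$ be a solution of \eqref{fde} in $\widehat B$ which satisfies \eqref{data}. Suppose that either
\begin{enumerate}
\item[(i)] $m\ge m_0$, or
\item[(ii)] $u\ge(1-\e_0|x|^\sigma)U$ on $\widehat B\times\{0\}$ and on $\{|x|=1\}\times(0,T)$, where $\e_0>0$ is a constant depending only on $n,m,\sigma$ and a positive lower bound for $u/A$ on these two sets.
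\end{enumerate}
Then there exists $L>0$ such that, with $\ell=L\tau^\beta|\log\tau|^\nu$,
\begin{equation}\label{rescale}
u_\tau(x,t):=(\ell^2/\tau)^{\frac1{1-m}}\,u(\ell x,T+\tau t)\to V(x,t)\quad\mbox{as }\tau\to0,
\end{equation}
uniformly on compact subsets of $(\R^n\setminus\{0\})\times(-\infty,0]$ and of $\R^n\times(0,\infty)$. Both quantities in \eqref{bounds} converge to positive limits.
\end{thm}

The exponent $m_0$ in (i) is optimal.

\begin{thm}\label{T4}
Let $m<m_0$ and $A,M>0$. There exists $r_0>0$ with the following property. If $u$ is a solution of \eqref{fde} in $\widehat B$ with $u_0\le A|x|^{-\mu}$ for $|x|\le r_0$ and $u_0\le M$ for $r_0\le|x|\le1$, then $u(\cdot,T)$ is bounded.
\end{thm}

By a cylindrical end of scalar curvature $1/T$ we mean an end isometric to $[0,\infty)\times\Sigma$ with the metric $(n-1)(n-2)T(dz^2+g_\Sigma)$. Here $(\Sigma,g_\Sigma)$ is any closed connected $(n-1)$-manifold of constant scalar curvature $(n-1)(n-2)$. Conformal flatness is not required.

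\begin{thm}\label{T5}
Let $n\ge3$ and $m=\frac{n-2}{n+2}$. Consider Yamabe flows $g(t)$ on an $n$-manifold which are smooth for $0\le t\le T$ and for which $g(0)$ has a cylindrical end of scalar curvature $1/T$.
\begin{enumerate}
\item[(a)] Suppose that $n\ge18$, or that $g(t)\ge(1-t/T)g(0)$ on the boundary of the end. Then $|Rm|\le C/(T-t)$ on the end as $t\nearrow T$. For suitable base points $g(t)/(T-t)$ converges smoothly to the complete gradient shrinking soliton $(n-1)(n-2)e^{\phi(y)}(dy^2+g_\Sigma)$. At time $T$ the end closes up to a point with tangent cone
\[
d\varrho^2+\frac{\varrho^2}{4\beta^2}\,g_\Sigma .
\]
Here $\frac1{4\beta^2}=\frac{n-2}{16}$ if $n\le12$, and $\frac1{4\beta^2}<\min\big(1,\frac{n-2}{16}\big)$ if $n\ge13$.
\item[(b)] Suppose that $n\le17$ and $1<\alpha<\frac12+\frac{2}{\sqrt{n-2}}$. Then for every $\Sigma$ there is such a flow on $\R\times\Sigma$, complete for $t<T$, with $\sup|Rm|\ge(T-t)^{-\alpha}$ as $t\nearrow T$.
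\end{enumerate}
\end{thm}

Smoothness up to time $T$ is a local condition, which says that the manifold does not collapse together with its end. The inequality in (a) holds for every complete flow with bounded curvature on compact subintervals of $[0,T)$ whose initial scalar curvature is largest on the end. Indeed the maximum principle then gives $R\le1/(T-t)$.

\begin{remar}
The theorems are local. They therefore apply at each singular point $x_i$ of a solution of the Cauchy or Dirichlet problem with finitely many singularities of type \eqref{data} and data bounded below by a positive constant. This is the borderline case excluded in \cite{HK}. For the Cauchy problem (ii) holds at $x_i$ whenever $u_0\ge A_i|x-x_i|^{-\mu}$ in $\R^n$. Some rate in \eqref{data} is necessary, since the solutions of \eqref{wave} with $c>\beta$ produce other exponents.

For $m<m_0$ we do not classify all solutions. We conjecture that for generic data the conclusion of either Theorem \ref{T3} or Theorem \ref{T4} holds.
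\end{remar}

In logarithmic variables $U$ is an unstable equilibrium and self-similar solutions are travelling waves. This reformulation, and the speed $c_0=2/\sqrt{n-2}$ in the Yamabe case, appear in \cite{DKS}. The bounded part of $u$ advances with speed $\frac12$, and a region where $u<U$ can outrun it exactly when $c_0>\frac12$. This explains $m_0$. The cases $N=0,3,1$ correspond to the pushed, pulled and transitional fronts of reaction-diffusion theory; see \cite{HR}, \cite{B}, \cite{ES}, \cite{G}, \cite{AS}, \cite{AHR}. For $N=0$ our barriers are modelled on those of \cite{FM} and \cite{R}. For $N>0$ we take from \cite{NRR} the idea of reading off the position of the front at the diffusive scale. These works do not apply directly, because our equation is quasilinear and degenerates behind the front, the wave is unbounded, and the perturbation changes sign.

Section \ref{S2} contains the proof of Theorem \ref{T1} and the construction of sub- and supersolutions. The other theorems are proved in Section \ref{S3}.

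We fix some terminology. A \emph{solution of \eqref{fde} in $\widehat B$} is a positive continuous function on $\widehat B\times[0,T_1]$, for some $T_1\ge T$, which is smooth and satisfies \eqref{fde} for $t>0$. Its initial value is $u_0$. Nothing is assumed at $x=0$. Statements about $t>T$ presuppose $T_1>T$. We prove Theorems \ref{T2}--\ref{T4} with $\R^n\setminus\{0\}$ replaced by any cone $dr^2+r^2g_\Sigma$ over a closed connected $(n-1)$-manifold, and we write $r=|x|$. The variable in $\Sigma$ is suppressed, and all estimates are uniform in it.

\section{Existence of self-similar solutions and a priori estimates}\label{S2}

\begin{lemm}\label{Lcomp}
Let $u_1,u_2\ge0$ be a continuous subsolution and supersolution of \eqref{fde} in $\{r_1\le r\le r_2,\ r>0\}\times[t_0,t_1]$, with $u_i$ and $u_i^m$ locally Lipschitz for $t>t_0$. Suppose that $u_1\le u_2$ for $t=t_0$ and for $r=r_2$. If $r_1>0$, suppose that $u_1\le u_2$ for $r=r_1$. If $r_1=0$, suppose that $u_1\le Cr^{-\mu}$. Then $u_1\le u_2$.
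\end{lemm}

\begin{proof}
Kato's inequality gives $\partial_t(u_1-u_2)_+\le\Delta(u_1^m-u_2^m)_+$, and we integrate it in space and time. If $r_1=0$, we first multiply by a cutoff function which vanishes for $r\le\e$ and equals $1$ for $r\ge2\e$. The error is $O(\e^{n-2-m\mu})=O(\e^{n-\mu})$, which tends to $0$.
\end{proof}

\begin{lemm}\label{Lann}
Let $u>0$ solve \eqref{fde} in $\{\frac12\le r\le2\}\times[t_0,t_1]$. There exists $C=C(n,m)$ such that the following hold for $\frac34\le r\le\frac32$. If $u(\cdot,t_0)\le M$, then $u\le M+C(t-t_0)^{1/(1-m)}$. If $u(\cdot,t_0)\ge M$, then $u\ge M/C$ for $t-t_0\le M^{1-m}/C$.
\end{lemm}

\begin{proof}
Let $\psi=(r-\frac12)(2-r)$ and $v=(C(t-t_0+\e)\psi^{-2})^{1/(1-m)}$. For large $C$ we have $\Delta(M+v)^m\le mv^{m-1}(\Delta v)_+\le v_t$. Thus $M+v$ is a supersolution which is infinite on the lateral boundary (cf.\ Lemma 2.3 of \cite{HK}). Since $\Delta\psi^3\ge-C\psi^{3/m}$, the function $(M^{1-m}-C(t-t_0))^{1/(1-m)}\psi^{3/m}$ is a subsolution. Apply Lemma \ref{Lcomp} and let $\e\to0$.
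\end{proof}

Let $u$ be a solution in $\widehat B$ which satisfies \eqref{data}. Lemma \ref{Lann} applied to $\rho^\mu u(\rho x,t)$ gives $u\le Cr^{-\mu}$, so Lemma \ref{Lcomp} is available. Comparison with a constant shows that $\inf u>0$. Replacing $u$ by $T^{-1/(1-m)}u(x,Tt)$, we assume from now on that $T=1$. Let
\[
z=-\log r,\qquad s=-\log(1-t),\qquad h=(1-m)\log(u/U),\quad\mbox{so that }u^{1-m}=ma\,e^{h+2z-s}.
\]
Then \eqref{fde} becomes
\begin{equation}\label{N}
\cN[h]:=ae^h(h_s-1)+a-\Delta h-q|\nabla h|^2+bh_z=0,
\end{equation}
where $\nabla$ and $\Delta$ refer to $dz^2+g_\Sigma$. Supersolutions satisfy $\cN\ge0$. The equation is invariant under translations in $z$ and $s$. We have
\begin{equation}\label{basic}
|h(z,0)|\le Ce^{-\sigma z},\qquad h(0,s)\le s+C,\qquad h(z,s)\ge s-2z-C_0,
\end{equation}
where $C_0\ge0$ depends only on $n,m$ and the lower bound in Theorem \ref{T3}(ii).

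\begin{lemm}\label{Llow}
(a) There exist $\sigma_1>\sigma$ and $c_1>0$, depending only on $n,m,\sigma$, such that if $e^{-h}\le1+\Lambda e^{-\sigma z}$ on $\{s=0\}\cup\{z=0\}$, then
\[
e^{-h}\le1+f(z-c_1s-\sigma^{-1}\log\Lambda),\qquad f(y)=e^{-\sigma y}+e^{-\sigma_1y}.
\]
(b) If $m\ge m_0$, then $h\ge-C(1+s)^{-1/2}e^{-\lambda(z-s/2)}$.
\end{lemm}

\begin{proof}
For $E=E(z,s)>0$,
\begin{equation}\label{E}
(1+E)^2\cN[-\log(1+E)]=-aE_s+(1+E)(E_{zz}-bE_z+aE)-(1+q)E_z^2 .
\end{equation}
For (a) take $E=f$ and choose $\sigma_1$ with $a+b\sigma_1-q\sigma_1^2<0$. The quadratic terms in \eqref{E} then have a negative sum near $y=-\infty$. Hence the right side is at most $(C-ac_1\sigma)f$, which is negative for large $c_1$.

For (b) let $\xi=z-c_0s$ and $E=e^{-\lambda\xi}\omega(\xi,s)$, where $a\omega_s=\omega_{\xi\xi}$ and $\omega(\xi,0)=\Lambda/\cosh(\e\xi)$. Then $aE_s=E_{zz}-bE_z+aE$ and $|\omega_\xi|+|\omega_{\xi\xi}|\le C\e\omega$. The right side of \eqref{E} equals
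\[
aEE_s-(1+q)E_z^2=aE^2\big(c_0\lambda-1-q+O(\e)\big).
\]
By \eqref{threshold} this is negative for small $\e\in(0,\sigma-\lambda)$. For large $\Lambda$, \eqref{basic} and Lemma \ref{Lcomp} give $h\ge-\log(1+E)\ge-E$. Since $\omega\le C(1+s)^{-1/2}$, (b) follows.
\end{proof}

We now turn to \eqref{wave}, which says that $\phi(z-cs)$ solves \eqref{N}. Writing $-\phi'=P(\phi)$ we get
\begin{equation}\label{P}
P'=F_c(h,P):=ace^h-b-qP-\frac{a(e^h-1)}{P},\qquad h>0,
\end{equation}
or equivalently
\begin{equation}\label{P2}
PP'=ae^h(cP-1)+(2-P)(qP+a/2).
\end{equation}

\begin{lemm}\label{LP}
For $c>\frac12$, \eqref{P} has a unique bounded positive solution $P_c$ on $(0,\infty)$, and $\frac1c-Ce^{-h}\le P_c<\frac1c$. For each $h$, $P_c(h)$ is continuous and decreasing in $c$, and tends to $2$ as $c\searrow\frac12$. If $Q>0$ and $Q'<F_c(h,Q)$ on $(0,\infty)$, then $P_c<Q$. If $Q>0$ is bounded and $Q'>F_c(h,Q)$ on $(0,\infty)$, then $P_c>Q$.
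\end{lemm}

\begin{proof}
Let $P_1,P_2>0$ satisfy $P_1'\ge F_c(h,P_1)$ and $P_2'\le F_c(h,P_2)$ on a half-line, with $P_1$ bounded. Then
\begin{equation}\label{diff}
(P_1-P_2)'\ge\Big(\frac{a(e^h-1)}{P_1P_2}-q\Big)(P_1-P_2).
\end{equation}
If $P_1>P_2$ at one point, this persists for larger $h$. Then $P_2$ is bounded and \eqref{diff} forces $P_1-P_2\to\infty$, which is impossible. So $P_1\le P_2$, and the inequality is strict if \eqref{diff} is strict. This gives uniqueness for $c\ge\frac12$, monotonicity in $c$, and the assertions about $Q$. The choice $P_1=\frac1c-Ce^{-h}$ gives the lower bound.

The right side of \eqref{P2} is positive at $P=1/c$ and negative at $P=0$. Hence the solution with $P(j)=1/(2c)$ stays in $(0,1/c)$ for $0<h<j$. The squares of these solutions are locally equi-Lipschitz. A limit of them as $j\to\infty$ cannot vanish at any $h>0$, since its derivative would be negative there. This proves existence. The same compactness argument and uniqueness give continuity in $c$. They also give the limit at $c=\frac12$, where $P\equiv2$ is a solution.
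\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By \eqref{P}, $P_c'\le C$ on $(0,1]$, locally uniformly in $c\ge\frac12$. So $P_c(0+)$ exists and $P_c(h)\le P_c(0+)+Ch$. By Lemma \ref{LP}, \eqref{wave} is solvable if and only if $P_c(0+)=0$, and the solution is unique. The same facts show that the set of such $c$ is closed, stays away from $\frac12$, and contains every number larger than one of its elements. For $Q=\lambda(e^h-1)$ we have
\begin{equation}\label{Q}
F_c(h,Q)-Q'=a(c-c_0)e^h+(\lambda+2)(\lambda/2-q)(e^h-1),
\end{equation}
which is positive for large $c$. Hence this set is $[\beta,\infty)$ for some $\beta>\frac12$.

The linearization of \eqref{wave} at $0$ is $\phi''+(ac-b)\phi'+a\phi=0$, with $ac-b>0$. Since $\phi$ does not oscillate, $\beta\ge c_0$. If $\beta=c_0$, standard asymptotic integration \cite{CL} gives
\begin{equation}\label{tail}
\phi(y)=(\alpha_1y+\alpha_0)e^{-\lambda y}+O(e^{-3\lambda y/2}),\qquad(\alpha_1,\alpha_0)\ne(0,0),
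\end{equation}
and this expansion may be differentiated. If $\beta>c_0$, then $\phi\sim Ce^{-\lambda'y}$ and $P_\beta(h)/h\to\lambda'$ for some $\lambda'\neq\lambda$. Suppose that $\lambda'<\lambda$. For small $h_1$ and all $c$ near $\beta$ we then have $P_c(h_1)<\lambda h_1$, and $F_c(h,\lambda h)>\lambda$ on $(0,h_1]$. Thus $P_c<\lambda h$ on $(0,h_1]$, which contradicts the minimality of $\beta$. This proves the trichotomy.

If $m\ge m_0$, then $\beta>\frac12\ge c_0$ and $N=0$. Now let $c_0>\frac12$, $P=P_{c_0}$, and let $Q=\lambda h+O(h^2)$ be positive. We claim that $N=3$ if $Q'<F_{c_0}(h,Q)$, and that $N=0$ if $Q$ is bounded and $Q'>F_{c_0}(h,Q)$.

In both cases $D=|P-Q|>0$. If $P\ge\lambda h-Ch^{3/2}$, then \eqref{diff} gives $D'\le(h^{-1}+Ch^{-1/2})D$, and so $D\ge h/C$ near $0$. In the first case $\beta=c_0$, and $N=1$ would give $P=\lambda h+O(h^{3/2})$ by \eqref{tail}, a contradiction. In the second case $P>Q$, so $\liminf_{h\to0}P/h>\lambda$, which excludes $\beta=c_0$. The claim follows. By \eqref{Q} we get $N=3$ when $2q<\lambda$.

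Finally let $m=\frac{n-2}{n+2}$, so that $b=0$ and $a=4q=n-2$. Then $m\ge m_0$ means $n\ge18$. For $n\le17$ put $x=1-e^{-h}$ and $Q=\lambda Y(x)$. Then $F_{c_0}(h,Q)-Q'$ has the sign of
\[
2Y-x-q(1-x)Y^2-(1-x)^2YY_x,
\]
which is decreasing in $q$. For $q=\frac52$ and $Y=x-\frac12x^2$ this expression is $\frac18x^3(1-x)(4-x)>0$. For $q=\frac{11}4$ and $Y=x-\frac34x^2+\frac14x^3$ it is $-\frac1{64}x^3(1-x)(16-9x+6x^2-x^3)<0$. Hence $N=3$ for $n\le12$ and $N=0$ for $n\ge13$.
\end{proof}

Let $p=-\phi'$. By Lemma \ref{LP}, $0<p<1/\beta$ and $e^\phi(\beta p-1)$ is bounded. We first construct barriers when $N=0$. Fix $0<\delta<\min(\lambda,1/\beta,\lambda(\beta-c_0)/\beta)$ and a smooth function $\chi>0$ which equals $e^{-\delta y}$ for $y\le0$ and $e^{-\lambda y}$ for $y\ge1$.

\begin{lemm}\label{Lpush}
Let $N=0$. There exist $C_1,\e_1>0$ such that for $0<\e\le\e_1$ the functions
\[
H_\e^\pm=\phi(y)\pm\e e^{-\delta\beta s}\chi(y),\qquad y=z-\beta s\mp C_1\e(1-e^{-\delta\beta s}),
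\]
satisfy $\pm\cN[H_\e^\pm]\ge0$ for $z,s\ge0$.
\end{lemm}

\begin{proof}
Let $H=H_\e^\pm$, $\psi=\e e^{-\delta\beta s}\chi(y)$ and $k=C_1\delta\beta\e e^{-\delta\beta s}$. If $C_1\e\le1$, then $\psi\le C\e e^{-\delta z}$. By \eqref{wave},
\begin{align*}
\pm\cN[H]={}&ae^H\big[k(p\mp\psi_y)-\beta(\psi_y+\delta\psi)\big]\pm ae^\phi(\beta p-1)(e^{\pm\psi}-1)\\
&-\psi_{yy}+(b+2qp)\psi_y\mp q\psi_y^2 .
\end{align*}
For $y\ge R$ this is at least $a\psi\,[\lambda(\beta-c_0)-\beta\delta-C(\phi(R)+\e+C_1\e)]$. It is therefore positive if $R$ is large and $\e+C_1\e$ is small. Fix such an $R$. For $y\le R$ the functions $p$ and $e^H/\chi$ are bounded below by positive constants, and $\psi_y+\delta\psi$ vanishes for $y\le0$. Hence for small $\e$ we have $\pm\cN[H]\ge(C_1/C-C)\psi$ there, with $C$ independent of $C_1$. Choose $C_1$ large and then $\e_1$ small.
\end{proof}

Now let $N\in\{1,3\}$, so that $a\beta-b=2\lambda$. The linearization of \eqref{N} at the wave is
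\[
\cL\psi=-\psi''-(a\beta e^\phi-b-2qp)\psi'+ae^\phi(\beta p-1)\psi,\qquad\cL p=0.
\]

\begin{lemm}\label{LG}
Let $N\in\{1,3\}$. There exists a smooth function $G$ with $\cL(\phi G)=-\frac{2N}{\lambda}e^\phi p$ such that
\begin{align*}
&G=y^2+O(y),\quad G'=2y+O(1),\quad G''=2+O(1/y)&&\mbox{as }y\to\infty,\\
&G,\,G',\,G''=O(1),\quad(\phi G)'=\frac{2N}{a\beta^2\lambda}+O(|y|e^{-\phi})&&\mbox{as }y\to-\infty.
\end{align*}
\end{lemm}

\begin{proof}
We have $\cL(pJ)=-p(J''+BJ')$ with $B=a\beta e^\phi-b-2qp+2p'/p$. Let
\[
J(0)=0,\qquad J'(y)=2N\int_{-\infty}^y\exp\Big(\phi(w)-\int_w^yB\Big)dw,\qquad G=\frac{pJ}{\lambda\phi}.
\]
Then $J''+BJ'=2Ne^\phi$, which is the required equation. By \eqref{tail}, $B=(N-1)/(y+y_0)$ up to an exponentially small error as $y\to\infty$. So $J'=2y+O(1)$ and $J''=2+O(1/y)$, and the first line follows from \eqref{tail}.

On $(-\infty,0]$, a bounded solution of $D'+(a\beta e^\phi+O(1))D=O(1)$ satisfies $D=O(e^{-\phi})$ and $D'=O(1)$, by variation of constants. This applies to $D=p'$, which is bounded by \eqref{wave}, and to $D=J'-2N/(a\beta)$. The second line follows.
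\end{proof}

Let $\cH=a\partial_\theta-4\zeta\partial_\zeta^2-2N\partial_\zeta$. This is the heat operator on radial functions in $\R^N$, with $\zeta$ the squared radius. For $j>0$ and $\theta\ge1$ put
\[
\Gamma_j=d^{-N/2}e^{-j\zeta/d},\quad d=1+4j(\theta-1)/a,\qquad\Gamma=\Gamma_{a/4}=\theta^{-N/2}e^{-a\zeta/(4\theta)}.
\]
Then $\cH\Gamma_j=0$. For $k=2,3$ put
\[
\Theta_k=\theta^{-N/2}(1+\zeta/\theta)^{-k},\qquad\eta_k=\theta^{-1/10}\Theta_k+C(2-\theta^{-1/10})\Gamma .
\]
The quotient $\cH(\theta^{-1/10}\Theta_k)/(\theta^{-11/10}\Theta_k)$ is a bounded function of $\zeta/\theta\ge0$ which tends to $a(k-\frac N2-\frac1{10})>0$ at infinity. We can therefore fix $C$ so large that
\begin{equation}\label{slack}
\cH\eta_k\ge C^{-1}\theta^{-11/10}\Theta_k\qquad\mbox{for }\zeta\ge0,\ \theta\ge1.
\end{equation}
Let $\chi_0\ge0$ be smooth, equal to $y^2$ for $y\le-1$ and to $0$ for $y\ge0$.

\begin{lemm}\label{Lpull}
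Let $N\in\{1,3\}$, $\e>0$, $M\ge1$ and $\eta=\eta_*\pm\e\eta_k$, where $\eta_*$ is a finite linear combination of the $\Gamma_j$. Suppose that $\inf_{\theta\ge1}\theta^{N/2}\eta(0,\theta)>0$. Define
\begin{gather*}
\rho(s)=\lambda^{-1}\log\big(S^{-N/2}\eta(0,s/S)\big),\qquad y=z-\beta s-\rho(s),\\
H=\phi(y)\,\frac{\eta(G(y)/S,s/S)}{\eta(0,s/S)}\pm Ms^{-3/2}\chi_0(y).
\end{gather*}
If $S$ is sufficiently large, then $\pm\cN[H]\ge0$ for $z\ge0$, $s\ge S$, and $\pm(H(0,s)-s)\ge\frac12\beta^2\sqrt s$.
\end{lemm}

\begin{proof}
All constants below are independent of $S$. Let $\theta=s/S$. For $\zeta\ge-\theta/2$ and $i,j\le2$,
\begin{equation}\label{der}
|\partial_\zeta^i\partial_\theta^j\eta|\le C(\theta+\zeta)^{-i}\theta^{-j}\Theta_k .
\end{equation}
Thus $\rho=-\nu\log s+O(1)$ and $\rho'=O(1/s)$, and $z\ge0$ implies $y\ge-\beta s$. Since $G$ is bounded for $y\le0$, we get $H(0,s)=s\pm M\beta^2\sqrt s+O(\log s)$, which is the last assertion. Let
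\[
\alpha(s)=\frac{\eta_\zeta(0,\theta)}{S\eta(0,\theta)}=O(1/s),\qquad \varsigma(s)=\rho'-\frac{2N\alpha}{a\lambda}=\frac{\cH\eta(0,\theta)}{a\lambda S\eta(0,\theta)} .
\]
By \eqref{slack}, $\pm\varsigma\ge C^{-1}s^{-11/10}$. For $y\le s^{1/8}$ Taylor's formula gives
\begin{equation}\label{taylor}
H=\phi+\alpha\phi G+\mathcal R\pm Ms^{-3/2}\chi_0,\qquad\mathcal R=O(\phi G^2s^{-2}).
\end{equation}
We consider three regions.

\medskip\noindent\textbf{Case 1}: $-\beta s\le y\le-s^{1/8}$.

Here $\mathcal R_y$, and the $s$-derivative of $\alpha\phi G+\mathcal R$ at fixed $y$, are $O(|y|s^{-2})$. By \eqref{taylor} and Lemma \ref{LG}, at fixed $z$,
\[
H_s-1=\frac\varsigma\beta+O(|y|s^{-2})\pm Ms^{-3/2}|y|\Big(2\beta+2\rho'-\frac{3|y|}{2s}\Big).
\]
Hence $\pm(H_s-1)\ge s^{-3/2}$. Since $H\ge s^{1/8}/C$ and $H_z,H_{zz}$ are bounded, the term $ae^H(H_s-1)$ determines the sign of $\cN[H]$.

\medskip\noindent\textbf{Case 2}: $|y|\le s^{1/8}$.

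Let $\psi=H-\phi$, as a function of $(y,s)$. Then $|\psi|+|\psi_y|\le Cps^{-3/4}$. Moreover $\psi_s$, $\mathcal R$, $\mathcal R_y$ and $\mathcal R_{yy}$ are $O(ps^{-3/2})$. Expanding \eqref{N} and using Lemma \ref{LG},
\[
\cN[H]=ae^\phi p\rho'+\cL\psi+O(e^\phi ps^{-3/2})=ae^\phi p\,\varsigma\pm Ms^{-3/2}\cL\chi_0+O(e^\phi ps^{-3/2}).
\]
The function $\cL\chi_0$ vanishes for $y\ge0$ and is positive near $-\infty$, so $\cL\chi_0\ge-Ce^\phi p$. Hence $\pm\cN[H]>0$.

\medskip\noindent\textbf{Case 3}: $y\ge s^{1/8}$.

In the variables $(y,s)$ the linear part of $\cN$ is $a\partial_s-a\rho'\partial_y-(\partial_y+\lambda)^2$. Let $\varphi=e^{\lambda y}\phi$ and $\tilde\eta(y,s)=\eta(G(y)/S,\theta)$. By \eqref{tail}, $\varphi'/\varphi=\frac{N-1}{2y}+O(y^{-2})$ and $\varphi''/\varphi=O(e^{-y/C})$. The nonlinear terms carry an extra factor $O(\phi)$. Therefore
\[
\frac{\eta(0,\theta)}{\phi}\,\cN[H]=a\tilde\eta_s-\tilde\eta_{yy}-\frac{2\varphi'}{\varphi}\tilde\eta_y-a\rho'\Big(\tilde\eta_y+\frac{\varphi'}\varphi\tilde\eta\Big)+O(e^{-y/C}\Theta_k).
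\]
We have $G'^2=4G+O(y)$ and $G''+2G'\varphi'/\varphi=2N+O(1/y)$. By \eqref{der} the right side equals $S^{-1}\cH\eta+O(\Theta_k/(sy))$. The error is $O(s^{-9/8}\Theta_k)$, while $\pm S^{-1}\cH\eta\ge C^{-1}s^{-11/10}\Theta_k$ by \eqref{slack}. The lemma follows.
\end{proof}

We now fix barriers $H^\pm$, defined for $z\ge0$ and $s\ge S_0$, which depend only on $n$ and $m$. If $N=0$, let $H^\pm=H^\pm_{\e_1}$ and $S_0=0$. If $N>0$, use Lemma \ref{Lpull} with $M=1$, $\eta=\Gamma\pm\e\eta_3$ for a small $\e$, and a large $S=S_0$.

\begin{lemm}\label{Ltrap}
There exists $s_1$ such that $h(z,s)\le H^+(z,s+s_1)$ for $z,s\ge0$. Under the hypotheses of Theorem \ref{T3} there exist $z_2,s_2\ge0$ such that $h(z+z_2,s+s_2)\ge H^-(z,s)$ for $z\ge0$, $s\ge S_0$. Under (ii) one can take $z_2=0$.
\end{lemm}

\begin{proof}
We have $H^+(0,s)\ge s-C$. For large $s$ we also have $H^+\ge s/C$ when $z\le\beta s/2$, and $H^+\ge C^{-1}z^{-7}e^{-\lambda z}$ when $z\ge\beta s/2$. Since $\sigma>\lambda$, the upper bound follows for large $s_1$ from \eqref{basic} and Lemma \ref{Lcomp}.

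There exists $R$ such that $H^-(0,s)\le s+R$, $H^-(\cdot,S_0)\le R$, and $H^-(z,S_0)\le-C^{-1}e^{-\sigma z}$ for $z\ge R$. If $N=0$, the last inequality holds with $\lambda$ in place of $\sigma$. Put $s_2=2z_2+3R+C_0$. By \eqref{basic}, $h(z+z_2,s+s_2)\ge s+R$ for $0\le z\le R$. It remains to compare the two functions for $s=S_0$ and $z\ge R$.

Under (i) we have $N=0$, and Lemma \ref{Llow}(b) gives $h(z+z_2,s_2)\ge-Cs_2^{-1/2}e^{-\lambda z}$ with $C$ independent of $z_2$. We take $z_2$ large. Under (ii) we take $z_2=0$. Lemma \ref{Llow}(a) with $\Lambda=2\e_0$ gives $h(z,S_0+s_2)\ge-C\e_0e^{-\sigma z}$ with $C=C(n,m,\sigma,C_0)$, and we take $\e_0$ small.
\end{proof}

\section{Asymptotic behaviour of solutions near the blow-down time}\label{S3}

We first show that, under the hypotheses of Theorem \ref{T3}, there exists $y_\infty\in\R$ such that
\begin{equation}\label{conv}
h(X(s)+y,s)\to\phi(y)\ \mbox{ locally uniformly in $y$ as }s\to\infty,\qquad X(s)=\beta s-\nu\log s+y_\infty .
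\end{equation}

\begin{lemm}\label{Lc0}
Under the hypotheses of Theorem \ref{T3}, \eqref{conv} holds if $N=0$.
\end{lemm}

\begin{proof}
Let $h_S(z,s)=h(z+\beta S,s+S)$. By Lemma \ref{Ltrap}, as $S\to\infty$,
\[
\phi(z-\beta s+C)-o(1)\le h_S\le\phi(z-\beta s-C)+o(1),
\]
uniformly on sets where $z$ and $s$ are bounded below. Also
\begin{equation}\label{t0}
h_S(z,0)\le\phi(z-C)+o(1)e^{-\lambda z}\quad\mbox{uniformly for }z\ge0.
\end{equation}
The corresponding solutions of \eqref{fde} thus lie between positive constants on compact subsets of $\{r>0\}\times(-\infty,1]$. By parabolic regularity \cite{LSU} they are precompact there, with $t=1$ included. Let $\Omega$ be the set of limits of $h_S$. Let $y_\infty$ be the least number such that $h_\infty\le\phi(z-\beta s-y_\infty)$ for all $h_\infty\in\Omega$. After a translation in $z$ we may assume that $y_\infty=0$.

Suppose that some $h_\infty=\lim h_{S_j}$ differs from $\phi(z-\beta s)$. Since $\Omega$ is invariant under translations along $z=\beta s$, we may assume that they differ at a negative time $s$. We apply the strong maximum principle to the corresponding solutions of \eqref{fde}, up to $t=1$. For each $R$ it gives $d_R>0$ such that, for large $j$,
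\begin{equation}\label{strict}
h_{S_j}\le\phi(z-\beta s)-d_R\qquad\mbox{for }0\le z\le R,\ s\ge0.
\end{equation}
Let $0<\varrho\le1$ and $\e=\varrho/(2C_1)$. Since $p=O(e^{-\lambda'y})$ with $\lambda'>\lambda$, we can fix $R$, independent of $\varrho$, such that $\phi(z)-\phi(z+\varrho)\le\frac\e2\chi(z+\varrho)$ for $z\ge R$. Then fix $\varrho<\beta d_R$ so small that $\e\le\e_1$.

By \eqref{t0} and local convergence, $\sup_{z\ge0}e^{\lambda z}(h_{S_j}(z,0)-\phi(z))_+\to0$. Together with \eqref{strict} this gives $h_{S_j}(z,s)\le H_\e^+(z+\varrho,s)$ on $\{z=0\}\cup\{s=0\}$ for large $j$. By comparison the inequality holds for all $z,s\ge0$. Hence every element of $\Omega$ is at most $\phi(z-\beta s+\varrho/2)$, which contradicts the choice of $y_\infty$.
\end{proof}

\begin{lemm}\label{Lc1}
Under the hypotheses of Theorem \ref{T3}, \eqref{conv} holds if $N\in\{1,3\}$.
\end{lemm}

\begin{proof}
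Here $m<m_0$, so (ii) holds. Let $Y=z-\beta s+\nu\log s$. By Lemma \ref{Ltrap}, for large $s$ and $z\ge0$,
\begin{equation}\label{ap}
|h|\le C_2\,\phi(Y)(1+Y^2/s)^{-3}\ \mbox{ if }Y\ge0,\qquad h\le\phi(Y-C_2)+2s^{-3/2}Y^2\ \mbox{ if }Y\le0.
\end{equation}
For the second bound we used $C|Y|/s\le\frac12s^{-3/2}Y^2+C^2s^{-1/2}$. The lower barrier also shows that $h>0$ for $Y\le\sqrt s/C$ and large $s$, and that $\liminf h/\phi(Y)>0$ along each curve $Y=\sqrt{\zeta s}$.

\medskip\noindent\textbf{Step 1}: Every sequence $S\to\infty$ has a subsequence along which $h/\phi(Y)$, evaluated at $s=S$ and $Y=\sqrt{\zeta S}$, converges locally uniformly in $\zeta>0$ to a continuous function $\eta_\infty(\zeta)$.

Let $v=S^{(N+1)/4}e^{\lambda(z-\beta s)}h$. In the region where $s$ is comparable to $S$ and $Y$ to $\sqrt S$, $v$ is bounded by \eqref{ap}. So are its derivatives, by Schauder estimates on unit cylinders. In the variables $\xi=z-\beta s$ and $s$, \eqref{N} therefore reads $av_s=\Delta v+O(e^{-\sqrt S/C})$. Hence the mean of $v$ over $\Sigma$ is equicontinuous as a function of $(\xi/\sqrt S,s/S)$. Every limit of unscaled translates of $v$ is a bounded eternal solution of the heat equation on $\R\times\Sigma$, and so is constant. Thus $v$ differs from its mean by $o(1)$. By \eqref{tail}, $h/\phi(Y)=(C+o(1))\zeta^{-(N-1)/4}v$, and the claim follows.

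Note that $0<\eta_\infty\le C_2(1+\zeta)^{-3}$. Put $\Lambda=I(\eta_\infty)$, where
\[
I(f)=\int_0^\infty f\,\zeta^{N/2-1}d\zeta\Big/\int_0^\infty e^{-a\zeta/4}\zeta^{N/2-1}d\zeta .
\]

\noindent\textbf{Step 2}: With $y_\infty=\lambda^{-1}\log\Lambda$ we have, locally uniformly as $s\to\infty$,
\begin{equation}\label{up}
\limsup h\le\phi(Y-y_\infty)\ \mbox{ for fixed }Y,\qquad h/\phi(Y)\to\Lambda e^{-a\zeta/4}\ \mbox{ for }Y=\sqrt{\zeta s}.
\end{equation}

Fix a large constant $F\ge C_2$ and let $\e>0$ be small. Let $R=2C_2/\e$. Choose a continuous compactly supported $f\ge0$ with $f=F$ on $[0,\e]$, $f\ge\eta_\infty$ on $(0,R]$, and $I(f)\le\Lambda+C\sqrt\e$. By the Weierstrass theorem in the variable $e^{-\zeta}$, applied to $e^\zeta f$, there is a linear combination $\eta_*$ of the $\Gamma_j$ with $|\eta_*(\cdot,1)-f|\le\e(1+\zeta)^{-2}$. Let $\eta=\eta_*+2\e\eta_2$. Then
\[
\eta(\zeta,1)\ge f+\e(1+\zeta)^{-2},\qquad F\le\eta(0,1)\le2F .
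\]
Since $\eta$ is a supersolution of the heat equation in $\R^N$ with positive initial value, Lemma \ref{Lpull} applies. Let $H$ be the supersolution with $M=3$ and with $S$ a large member of our subsequence. By \eqref{basic}, $h\le H$ for $z=0$.

We claim that $h\le H$ for $s=S$. At that time $y=Y-\rho_0$, where $\rho_0=\lambda^{-1}\log\eta(0,1)\ge\lambda^{-1}\log F$.
\begin{itemize}
\item If $Y\le0$, then $H\ge\phi(Y-\rho_0)-o(1)+2S^{-3/2}Y^2\ge h$ by \eqref{ap}, provided $\rho_0\ge C_2+1$.
\item If $0\le Y\le\frac12\sqrt{\e S}$, then $H\ge\frac13\phi(Y-\rho_0)\ge C_2\phi(Y)\ge h$ for large $F$. Here we use that $\inf_{Y\ge0}\phi(Y-\rho_0)/\phi(Y)\to\infty$ as $\rho_0\to\infty$.
\item If $Y\ge\frac12\sqrt{\e S}$, then $\phi(y)/\eta(0,1)=(1+o(1))\phi(Y)$ and $G(y)=(1+o(1))Y^2$ uniformly. So $H\ge h$, by Step 1 when $Y^2\le RS$ and by \eqref{ap} when $Y^2\ge RS$.
\end{itemize}
Hence $h\le H$ for all $s\ge S$. As $\theta\to\infty$ we have $\theta^{N/2}\eta(\theta\zeta,\theta)\to\Lambda_\e e^{-a\zeta/4}$, where $\Lambda_\e=I(f)+O(\e)$. Letting $s\to\infty$ and then $\e\to0$, we obtain the first part of \eqref{up} and $\limsup h/\phi(Y)\le\Lambda e^{-a\zeta/4}$.

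Thus any two limits from Step 1 satisfy $\tilde\eta_\infty\le I(\eta_\infty)e^{-a\zeta/4}$. By symmetry they have the same value of $I$, and then both equal $\Lambda e^{-a\zeta/4}$. This proves \eqref{up}.

\medskip\noindent\textbf{Step 3}: The lower bound.

Let $y'<y_\infty$. By \eqref{up} and \eqref{tail} there exist a small $\zeta>0$ and a large $s_3$ such that $h\ge\phi(Y-y')$ on the curve $Y=\sqrt{\zeta s}$, $s\ge s_3$, and $h>0$ to the left of it. For $s^*>s_3$ consider the exact solution
\[
\Phi=\phi(z-\beta s+\nu\log s^*-y')\quad\mbox{in }\{z\ge0,\ Y\le\sqrt{\zeta s},\ s_3\le s\le s^*\}.
\]
On the curve, $\Phi\le\phi(Y-y')\le h$. For $s=s_3$, $\Phi\to0$ uniformly as $s^*\to\infty$. For $z=0$ we have $\Phi\le(s-\beta^{-1}\nu\log s^*)_++C\le s-C_0\le h$ if $s_3$ and $s^*$ are large. Hence $\Phi\le h$, and so $h\ge\phi(Y-y')$ at time $s^*$. Letting $y'\nearrow y_\infty$ and using \eqref{up}, we get \eqref{conv}.
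\end{proof}

For $L>0$ put $K_L=\big(ma(\beta^\nu/L)^{1/\beta}\big)^{1/(1-m)}$. With $\ell=L\tau^\beta|\log\tau|^\nu$ we have
\begin{equation}\label{KL}
(ma\,\tau/\ell^2)^{\frac1{1-m}}\sim K_L\,\ell^{-\gamma}|\log\ell|^{-\kappa}\quad\mbox{as }\tau\to0 .
\end{equation}

\begin{lemm}\label{Lafter}
If $\limsup_{r\to0}r^\gamma|\log r|^\kappa u(x,1)\le K_L$, then $\limsup u_\tau\le V$ and $\limsup\|u_\tau(\cdot,1)\|_\infty\le V(0,1)$ as $\tau\to0$. If $\liminf_{r\to0}r^\gamma|\log r|^\kappa u(x,1)\ge K_L$, then $\liminf u_\tau\ge V$. The limits are uniform for bounded $r$ and for $t$ in compact subsets of $(0,\infty)$.
\end{lemm}

\begin{proof}
We use three known facts about smooth positive solutions in $\R^n$ which take their initial values in $L^1_{loc}$.
\begin{itemize}
\item They are determined by their initial values \cite[Theorem 2.3]{HP}.
\item Any two of them satisfy $\|(v-\tilde v)(t)\|_{L^1(B_R)}^{1-m}\le\|(v-\tilde v)(0)\|_{L^1(B_{2R})}^{1-m}+C_Rt$ \cite{HP}.
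\item If $j>n/\mu$ and $0<t_1<t_2$, then $\sup_{B_R\times[t_1,t_2]}v$ is bounded in terms of $R,t_1,t_2$ and $\|v(0)\|_{L^j(B_{2R})}$ \cite{BV}, \cite{Hs}.
\end{itemize}

For the first assertion choose a positive continuous nonincreasing function $v_0(r)$, constant for large $r$, with $v_0>u(\cdot,1)$ in $\widehat B$ and $v_0\sim K_Lr^{-\gamma}|\log r|^{-\kappa}$ as $r\to0$. Let $v$ be the solution in $\R^n$ with initial value $v_0$, obtained by truncation. It is radial and nonincreasing in $r$, and so it is also a solution on the cone. By continuity at $r=1$ and Lemma \ref{Lcomp}, $u(\cdot,1+t)\le v(\cdot,t)$ for small $t$.

Let $v_\tau=(\ell^2/\tau)^{1/(1-m)}v(\ell x,\tau t)$. By \eqref{KL} and dominated convergence, $v_\tau(\cdot,0)\to V(\cdot,0)$ in $L^j_{loc}(\R^n)$ for $n/\mu<j<n/\gamma$. So the $v_\tau$ are locally uniformly bounded in $\R^n\times(0,\infty)$. By Lemma \ref{Lann} and radial monotonicity, $v_\tau\ge R^{-\gamma}/C$ in $B_R\times(0,R^{1/\beta}/C)$ for each $R$ and small $\tau$. Hence subsequences converge smoothly to positive solutions. These have initial value $V(\cdot,0)$ and therefore equal $V$. This proves the first assertion. For the second choose $v_0<u(\cdot,1)$ instead.
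\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By \eqref{basic}, Lemma \ref{Llow}(a) and Lemma \ref{Ltrap}, $h(z,s)\to0$ as $z\to\infty$ for each $s$. This is the first assertion. With $S=|\log\tau|$ we have, for $t<0$,
\begin{equation}\label{ut}
u_\tau(x,t)^{1-m}=\frac{ma|t|}{r^2}\exp h\big(\beta S-\nu\log S-\log L-\log r,\ S-\log|t|\big).
\end{equation}
Take $L=1$. By Lemma \ref{Ltrap}, $u_\tau(\cdot,-1)\le C$ for $\frac12\le r\le2$. By Lemma \ref{Lann}, $u_\tau(\cdot,0)\le C$ for $r=1$. In view of \eqref{KL} this is the first bound in \eqref{bounds}. The second follows from Lemma \ref{Lafter} with a small $L$, since $(\ell^2/\tau)^{1/(1-m)}=L^\mu\tau^{\beta\gamma}|\log\tau|^{\mu\nu}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $L=e^{-y_\infty}$. By \eqref{conv} and \eqref{ut}, $u_\tau\to V$ locally uniformly in $\{r>0\}\times(-\infty,0)$. On any annulus, $V(\cdot,-\e)$ lies between positive constants independent of $\e\in(0,1)$. For small $\e$, Lemma \ref{Lann} therefore bounds $u_\tau$ above and below on a smaller annulus for $-\e\le t\le0$, uniformly for small $\tau$. By parabolic regularity,
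\begin{equation}\label{smooth}
u_\tau\to V\quad\mbox{in }C^\infty_{loc}\big(\{r>0\}\times(-\infty,0]\big).
\end{equation}
Taking $r=1$, $t=0$ and using \eqref{KL}, we get $r^\gamma|\log r|^\kappa u(x,1)\to K_L$ as $r\to0$. Lemma \ref{Lafter} now gives \eqref{rescale} for $t>0$, and shows that the second quantity in \eqref{bounds} tends to $L^{-\mu}V(0,1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
By Lemma \ref{Lann}, $u\le Cr^{-\mu}$, and $u$ is bounded on $\{r=\frac12\}\times[0,1]$ independently of $r_0<\frac14$. Replace $u$ by $2^{-\mu}u(x/2,t)$ and let $W=e^{qh}$, $z_0=-\log(2r_0)$. Then there exists $M_1$, independent of $z_0$, such that
\begin{equation}\label{Wdata}
W\le M_1e^{q(s-2z)}\ \mbox{ on }\{z=0\}\cup\{s=0,\,z\le z_0\},\qquad W\le1\ \mbox{ on }\{s=0,\,z\ge z_0\}.
\end{equation}
Equation \eqref{N} becomes $\mathcal M[W]:=aW^{1/q}(W_s-qW)-\Delta W+bW_z+aqW=0$.

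By \eqref{threshold} we can fix $c\in(\frac12,c_0)$ and $\e>0$ with $0<ac-b+\e<2\lambda$. For the equation
\[
w''=(b-\e)w'+aqw-aw^{1/q}(qw+cw'),
\]
the equilibrium $w=0$ is a saddle and $w=1$ is a focus. Let $w>0$ be the solution that leaves $0$ like $e^{\omega\xi}$, where $\omega$ is the positive root of $\omega^2-(b-\e)\omega=aq$. It has $w'>0$ as long as $w<1$, because $w''>0$ at any critical point with $0<w<1$. It cannot converge monotonically to the focus, so it reaches $1$ with positive slope. We normalize $w(0)=1$. Then $w$ and $w'$ are comparable to $e^{\omega\xi}$ on $(-\infty,0]$.

Let $\xi=z-cs-z_0$, $\zeta=z-s/2$ and $d=\omega(c-\frac12)$. For $\xi\le0$ put
\[
\overline W=w(\xi)+M_1e^{-2q\zeta}(2-e^{-ds}).
\]
Since $e^{-2qz}$ is annihilated by $-\partial_z^2+b\partial_z+aq$,
\[
\mathcal M[\overline W]=\e w'+aw^{1/q}E+a\overline W^{1/q}(D-E),\qquad E=qw+cw',\quad D=M_1d\,e^{-2q\zeta-ds}.
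\]
We have $E\le Cw'$. So there exists $\zeta_0$, independent of $z_0$, such that $a(\overline W^{1/q}-w^{1/q})E\le\e w'$ for $\zeta\ge\zeta_0$. For $\zeta\le\zeta_0$ we have $E\le Ce^{\omega(\zeta-z_0)-ds}\le D$ if $z_0$ is large. Thus $\mathcal M[\overline W]\ge0$.

For large $z_0$ we also have $\overline W-w<1-w(-1)$ on $-1\le\xi\le0$. In particular $\overline W<1$ at $\xi=-1$, while $\overline W>1$ at $\xi=0$. The function which equals $\overline W$ for $\xi\le-1$, $\min(\overline W,1)$ for $-1\le\xi\le0$, and $1$ for $\xi\ge0$ is therefore a supersolution. By \eqref{Wdata} and Lemma \ref{Lcomp} it dominates $W$. Since $u^m=(ma)^qe^{2q\zeta}W$, letting $s\to\infty$ with $z$ fixed gives $u(\cdot,1)^m\le2M_1(ma)^q$. This proves the theorem.

For later use we evaluate $\overline W$ at $\zeta=ds/(\omega+2q)$, where $\xi\le-1$. This gives
\begin{equation}\label{neck}
\inf_zh(z,s)\le C-\frac{2\omega}{\omega+2q}\Big(c-\frac12\Big)s .\qedhere
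\end{equation}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
We may take $T=1$. Let $\hat g=dz^2+g_\Sigma$. The cone metric $r^2\hat g$ is scalar flat. Hence on the end
\[
g(t)=\frac{n-1}{m}u^{1-m}r^2\hat g=(n-1)(n-2)(1-t)e^h\hat g,
\]
where $u$ is a solution of \eqref{fde} in $\widehat B$ with $u_0=Ar^{-\mu}$.

(a) Theorem \ref{T3} applies, since $n\ge18$ means $m\ge m_0$. By \eqref{smooth}, $g(t)/(1-t)$ based at $z=X(s)$ converges smoothly to the stated metric. This metric is a shrinking soliton whose vector field is a multiple of $\partial_y$, and $\partial_y$ is the gradient of a function of $y$. At $t=1$ we have $g(1)=(C+o(1))z^{-\nu/\beta}e^{-z/\beta}\hat g$. Its blow-ups converge to $e^{-z/\beta}\hat g$, which is the stated cone with $\varrho=2\beta e^{-z/(2\beta)}$. The values of $\beta$ are given by Theorem \ref{T1} and $c_0=2/\sqrt{n-2}$.

For the curvature we use
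\[
(1-t)|Rm|\le Ce^{-h}\big(1+|\nabla h|^2+|\nabla^2h|\big).
\]
Let $s$ be large. If $z\ge X(s)$, then $h$ is bounded in a unit neighbourhood by Lemma \ref{Ltrap}, and Schauder estimates bound the right side. If $z=X(S)$ for a large $S\le s$, it is bounded by \eqref{smooth} with $\tau=e^{-S}$, at $r=1$ and $-1\le t\le0$. For bounded $z$ the flow is smooth up to $t=1$.

(b) Choose a smooth radial $u_0\ge1$ which equals $Ar^{-\mu}$ for $r\le r_0/2$, is at most $Ar^{-\mu}$ for $r\le r_0$, and equals $1$ for $r\ge r_0$. The solution $u\ge1$ of the Cauchy problem in $\R^n$ is radial, so it defines a Yamabe flow on $\R\times\Sigma$ for every $\Sigma$. By Theorem \ref{T2} this flow is complete for $t<1$.

As $\e\to0$ in the proof of Theorem \ref{T4}, $\omega\to a/2=2q$. Taking $c$ close to $c_0$, then $\e$ and $r_0$ small, we get from \eqref{neck} that $\inf h(\cdot,s)\le C-(\alpha'-1)s$ for some $\alpha'>\alpha$. Since $h\to0$ as $z\to\infty$ and $h\to\infty$ as $z\to-\infty$, the infimum is attained for large $s$. At a minimum point the Schouten tensor $A_g$ satisfies
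\[
A_g(\partial_z,\partial_z)=A_{\hat g}(\partial_z,\partial_z)-\tfrac12h_{zz}\le-\tfrac12 .
\]
Hence $|Rm|\ge C^{-1}(1-t)^{-1}e^{-h}\ge C^{-1}(1-t)^{-\alpha'}$ at that point, and the theorem follows.
\end{proof}

\end{document}
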